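\documentclass[10pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem*{prop*}{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\As}{\mathcal{A}s}
\newcommand{\Com}{\mathcal{C}om}
\newcommand{\Lie}{\mathcal{L}ie}
\newcommand{\A}{\mathcal{A}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\frS}{\mathfrak{S}}
\newcommand{\op}{^{\mathrm{op}}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\triv}{\mathrm{triv}}
\newcommand{\std}{\mathrm{std}}
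\newcommand{\Cyc}{\mathrm{Cyc}}
\newcommand{\tr}{\mathrm{tr}}
\renewcommand{\phi}{\varphi}

\title[Koszul properads of bialgebras]{Koszul properads of bialgebras: a converse to the distributive law criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Properad, Koszul duality, Distributive law, Bialgebra, T-space}
\subjclass[2020]{18M85, 18M70, 16R10, 17B62}

\begin{document}

\begin{abstract}
We consider bialgebras whose product and coproduct are each of associative, commutative or Lie type, and are related by an arbitrary quadratic rewriting rule. We show that the corresponding properad is Koszul if and only if the rule is confluent. Exactly seven non-zero rules have this property: the rule of Lie bialgebras and six associative rules. This proves and extends a conjecture of N\'ed\'elec. The main obstruction to Koszulness comes from Hilbert's syzygy theorem, applied to the operations which contain a single coproduct.
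\end{abstract}

\maketitle

\section*{Introduction}

This paper classifies the Koszul properads among those defined by a product, a coproduct and a rewriting rule, when both operations are of classical type. A Koszul properad has an explicit minimal resolution, and hence an explicit notion of bialgebra up to homotopy (see \cite{Val07}).

The standard way to prove that such a properad is Koszul is to use a \emph{distributive law}. This method is due to Markl for operads \cite{Mar96}, and was extended to operations with several outputs by Gan, Markl--Voronov and Vallette \cite{Gan03,MV09,Val07}. One reads the compatibility relation as a rule which moves the coproduct past the product. If this rule is confluent, then the properad is Koszul. Lie bialgebras and infinitesimal bialgebras (see \cite{JR79,Agu00}) are the main examples. Other sufficient criteria have been given by Leray \cite{Ler20}, who reduces certain properads to families of associative algebras, and by Khoroshkin \cite{Kho26a,Kho26b}.

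Confluence is a condition in weight three, and the bar construction of a quadratic properad has no homology off the diagonal in that weight. So a failure of confluence is not by itself an obstruction to Koszulness. N\'ed\'elec \cite{Ned} studies this question for an associative product and a coassociative coproduct $\Delta(x)=x'\otimes x''$, related by
\begin{equation}\label{eq:four}
\Delta(xy)=a_1T_1+a_2T_2+a_3T_3+a_4T_4,
\end{equation}
where the $a_i$ are scalars and
\[
T_1=x'\otimes x''y,\qquad T_2=x'y\otimes x'',\qquad T_3=xy'\otimes y'',\qquad T_4=y'\otimes xy''.
\]
He finds obstructions in the Koszul complex for members of this family, and conjectures that only the confluent ones are Koszul.

We prove this conjecture as part of a larger statement. The general rewriting rule for these two operations has sixteen parameters, since it may also exchange the inputs or the outputs. We treat all these rules, and we also allow commutative and Lie operations.

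\begin{thm*}[see Theorem \ref{thm:main}]
Let $k$ be a field of characteristic zero, let $\A$ and $\calC$ be in $\{\As,\Com,\Lie\}$, and let $r$ be a rewriting rule for $(\A,\calC)$. The properad $\calP_r$ is Koszul if and only if $r$ is confluent. This holds for $r=0$, for the following seven rules, and for no other rule.
\begin{center}
\begin{tabular}{c|c}
$(\A,\calC)$ & Coproduct of a product\\ \hline
$(\Lie,\Lie)$ & $x\cdot\Delta(y)-y\cdot\Delta(x)$\\
$(\As,\As)$ & $T_1$,\quad $T_2$,\quad $T_3$,\quad $T_4$,\quad $T_1+T_3$,\quad $T_2+T_4$
\end{tabular}
\end{center}
\end{thm*}

The Koszulness of these examples is known, as an application of Vallette's criterion. What we prove is that there are no others.

\paragraph{\textsc{Section \ref{sect:rules} -- Rewriting rules}}
We define the properads $\calP_r$ and recall why the rules in the theorem are Koszul.

\paragraph{\textsc{Section \ref{sect:linear} -- Operations with one coproduct}}
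The operations with two outputs and one coproduct form a module over the tensor square of an enveloping algebra. Koszulness provides a free resolution of this module. For commutative and Lie products, a generating series argument in the manner of Ginzburg and Kapranov \cite{GK94} then suffices. For an associative product, we evaluate on the free algebra with one generator, so that the ring becomes a polynomial ring in four variables. This gives the following test, which involves a series $\chi$ attached to an $\frS$-module.

\begin{prop*}[see Proposition \ref{prop:test}]
Suppose that $\A=\As$ and that $\calP_r$ is Koszul. Let $N$ be the part of the Koszul dual with two outputs and one coproduct, and let $N_\pm$ be its eigenspaces for the exchange of the outputs. Then $\chi(N_+)$ and $\chi(N_-)$ are polynomials.
\end{prop*}

\paragraph{\textsc{Section \ref{sect:Tspaces} -- T-spaces}}
The $\frS$-modules $N_\pm$ are quotients of the free associative algebra by subspaces which are stable under substitutions, but need not be ideals. We describe a class of such quotients for which $\chi$ is never a polynomial.

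\paragraph{\textsc{Section \ref{sect:dual} -- The dual module of an associative rule}}
We show that, if confluence fails for the product, then $N_+$ or $N_-$ belongs to this class. The argument is uniform in the parameters of the rule.

\paragraph{\textsc{Section \ref{sect:classification} -- The classification}}
We solve the confluence equations and conclude.

\setcounter{tocdepth}{1}
\tableofcontents

\section*{Notation}
We work over a field $k$ of characteristic zero. We denote by $\triv_n$ and $\sgn_n$ the trivial and sign representations of $\frS_n$, and we set $\std_n:=k^n/\triv_n$. We identify an $\frS$-module $F$ with its Schur functor
\[
F(V)=\bigoplus_nF_n(V),\qquad F_n(V):=F(n)\otimes_{\frS_n}V^{\otimes n}.
\]
Its \emph{generating series} is $\sum_n\dim F(n)\,t^n/n!$. For a properad $\calP$, the space $\calP(m,n)$ consists of the operations with $m$ outputs and $n$ inputs. The \emph{weight} of a graph is its number of vertices. We refer to \cite{LV12} for operads, and to \cite{Val07} for properads and the connected composition product $\boxtimes_c$.

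\section{Rewriting rules}\label{sect:rules}

\subsection{Definitions}
Fix $\A$ and $\calC$ in $\{\As,\Com,\Lie\}$. We denote by $\calC\op$ the properad obtained by reversing the operations of $\calC$, and by $W:=\calC\op(2,1)$ its space of coproducts. The exchange of two outputs is always denoted by $\tau$. So $W$ is the regular, trivial or sign representation of $\{1,\tau\}$.

Consider the free properad on $\A(2)\oplus W$. Its component of weight two and biarity $(2,2)$ is a direct sum $\X\oplus\Y$. The space $\X$ is spanned by the graphs in which a product is followed by a coproduct, and $\Y$ by those in which one output of a coproduct enters a product.

\begin{defi}[Rewriting rule]
A \emph{rewriting rule} for $(\A,\calC)$ is a linear map $r:\X\to\Y$ which commutes with the permutations of the inputs and of the outputs. The quadratic properad $\calP_r$ is generated by $\A(2)\oplus W$, with the relations of $\A$, those of $\calC\op$, and the relations $v=r(v)$ for $v$ in $\X$.
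\end{defi}

An \emph{inversion} of a graph is a pair formed by a product and a coproduct, with a directed path from the former to the latter. Replacing $v$ by a term of $r(v)$ removes at least one inversion and creates none. Hence the canonical map
\begin{equation}\label{eq:canonical}
\A\boxtimes_c\calC\op\longrightarrow\calP_r
\end{equation}
is surjective.

\begin{defi}[Confluent and distributive rules]
The rule $r$ is \emph{distributive} if \eqref{eq:canonical} is bijective. It is \emph{confluent for the product} (resp. \emph{for the coproduct}) if \eqref{eq:canonical} is bijective in weight three and biarity $(2,3)$ (resp. $(3,2)$). It is \emph{confluent} if both conditions hold.
\end{defi}

The bar construction of $\calP_r$ is graded by the genus of graphs. Its part of genus zero is the bar construction of the dioperad with the same presentation (see \cite{Gan03}). We say that $\calP_r$ is \emph{Koszul in genus zero} if this dioperad is Koszul. In particular, if $\calP_r$ is Koszul, then it is Koszul in genus zero.

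\begin{rem}\label{rem:reverse}
Reversing all graphs turns $r$ into a rewriting rule $r\op$ for $(\calC,\A)$. This preserves Koszulness in genus zero and exchanges the two confluence conditions. On the family \eqref{eq:four}, it exchanges $a_1$ and $a_3$, and fixes $a_2$ and $a_4$.
\end{rem}

\subsection{The Koszul examples}
We use the following form of the distributive law criterion.

\begin{thm}[{see \cite[Sect. 8]{Val07}}]\label{thm:vallette}
If the rule $r$ is distributive, then the properad $\calP_r$ is Koszul.
\end{thm}

\begin{prop}\label{prop:examples}
The zero rules and the seven rules listed in the introduction are distributive.
\end{prop}

\begin{proof}
If $r=0$, the compatibility relations kill exactly the graphs which have an inversion. The other relations preserve the number of inversions, so \eqref{eq:canonical} is bijective. For Lie bialgebras, see \cite[Sect. 8]{Val07}.

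For the six associative rules, we recall the usual diamond lemma argument. The free properad has a basis of graphs with ordered inputs and outputs at each vertex. We orient associativity as $(xy)z\mapsto x(yz)$, we orient coassociativity by reversing these graphs, and we orient the last relation as $v\mapsto r(v)$. The first two reductions terminate and preserve the number of inversions, and the third one lowers it. So the system terminates.

Besides the two pentagons, the only overlaps are $\Delta((xy)z)$ and its reverse. Each of the six rules says that $\Delta$ is a derivation with values in the tensor square, for some bimodule structure in which one action may be zero. So the first overlap is resolvable. The set of six rules is stable under reversal, so the second one is resolvable too. The irreducible graphs therefore form a basis of $\calP_r$, and they also form a basis of $\A\boxtimes_c\calC\op$.
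\end{proof}

\section{Operations with one coproduct}\label{sect:linear}

\subsection{The modules $M$ and $N$}
A connected graph of weight $n$ and biarity $(2,n)$ is a tree with one coproduct and $n-1$ products. We denote by $M(n)$ the component of weight $n$ of $\calP_r(2,n)$.

Let $V$ be a vector space and let $\A(V)$ be the free algebra on $V$, without unit. Its enveloping algebra $U(V)$ is the part of $\A(V\oplus k*)$ which is linear in $*$, with the product given by substitution in $*$. The algebra
\[
E(V):=U(V)\otimes U(V)
\]
acts on $M(V)$ through the two outputs. The map \eqref{eq:canonical} restricts to a surjection of $E(V)$-modules
\begin{equation}\label{eq:surjection}
E(V)\otimes W\otimes V\longrightarrow M(V),
\end{equation}
and $r$ is confluent for the product if and only if \eqref{eq:surjection} is bijective in arity three.

Let $\calP_r^!$ be the quadratic dual dioperad, as defined in \cite{Gan03}. It is generated by a product of type $\A^!$ and by the space of coproducts $W^\vee:=W^*\otimes\sgn_2$. Its compatibility relations form the orthogonal of the space $\{v-r(v)\}$. This orthogonal is the graph of an equivariant linear map
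\begin{equation}\label{eq:dualrule}
\Y^\vee\longrightarrow\X^\vee,
\end{equation}
where $\X^\vee$ and $\Y^\vee$ are the analogues of $\X$ and $\Y$ for the dual generators. Thus, in the dual, products are moved to the input side of the coproduct.

\begin{defi}[Dual module]
The \emph{dual module} of $r$ is the $\frS$-module $N$ such that $N(n)$ is the component of weight $n$ of $\calP_r^!(2,n)$. We denote by $N_+$ and $N_-$ the eigenspaces of $\tau$ on $N$.
\end{defi}

By \eqref{eq:dualrule}, we have a surjection of right $\A^!$-modules
\begin{equation}\label{eq:dualsurjection}
W^\vee\otimes\A^!\longrightarrow N,
\end{equation}
which commutes with $\tau$ and is bijective in arities one and two.

\begin{prop}\label{prop:resolution}
Set $K(n):=N(n)^*\otimes\sgn_n$, with the action of $\tau$ twisted by the sign. If $\calP_r$ is Koszul in genus zero, then there is an exact sequence of $E(V)$-modules
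\[
\cdots\longrightarrow E(V)\otimes K_2(\A(V))\longrightarrow E(V)\otimes K_1(\A(V))\longrightarrow M(V)\longrightarrow0,
\]
which is natural in $V$ and commutes with $\tau$.
\end{prop}

\begin{proof}
The space $K(n)$ is the component of weight $n$ and biarity $(2,n)$ of the Koszul dual codioperad. By hypothesis, the cobar construction of this codioperad resolves the genus zero part of $\calP_r$. Its part without coproducts is the Koszul resolution $\A_\infty$ of $\A$.

Now take its direct summand with one coproduct and two outputs. A graph in this summand is a tree with one vertex labelled by some $K(n)$, in homological degree $n-1$. The other vertices form $n$ operations of $\A_\infty$ attached to the inputs of this vertex, and two operations of $\A_\infty$ attached to its outputs. So the summand, evaluated on $V$, is
\[
\bigoplus_{n\geqslant1}U_\infty(V)\otimes U_\infty(V)\otimes K_n(\A_\infty(V)),
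\]
where $U_\infty$ is defined from $\A_\infty$ as $U$ is from $\A$. The projection $\A_\infty\to\A$ maps it onto a complex $\bigoplus_nE(V)\otimes K_n(\A(V))$, through which the augmentation to $M(V)$ factors.

We filter both complexes by $n$. The filtration is finite in each arity, and the associated graded map is a quasi-isomorphism by the K\"unneth formula. Hence the quotient complex resolves $M(V)$. Its differential splits a product off the vertex labelled by $K$, so it is $E(V)$-linear and commutes with $\tau$.
\end{proof}

\subsection{Generating series}
We denote by $a(t)$ and $e(t)$ the generating series of $\A$ and $E$. We have $e(t)=a'(t)^2$.

\begin{lem}\label{lem:full}
Suppose that $\calP_r$ is Koszul in genus zero and that \eqref{eq:dualsurjection} is bijective in arity three. Then $r$ is confluent for the product.
\end{lem}

\begin{proof}
By Proposition \ref{prop:resolution}, the generating series of $M$ is
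\[
e(t)\sum_{n\geqslant1}(-1)^{n-1}\dim N(n)\,\frac{a(t)^n}{n!}.
\]
The operad $\A$ is Koszul, so $\sum_n(-1)^{n-1}\dim\A^!(n)\,a(t)^n/n!=t$. The series of $M$ is therefore congruent to $(\dim W)\,t\,e(t)$ modulo $t^4$. So the two sides of \eqref{eq:surjection} have the same dimension in arity three.
\end{proof}

\begin{prop}\label{prop:comlie}
Let $\A$ and $\calC$ be in $\{\Com,\Lie\}$. If $\calP_r$ is Koszul in genus zero, then $r$ is confluent for the product.
\end{prop}

\begin{proof}
The space $W$ has dimension one, and $\A^!(3)$ is an irreducible representation of $\frS_3$. By Lemma \ref{lem:full}, it suffices to exclude the case $N(3)=0$.

In that case, $N(n)=0$ for all $n\geqslant3$, because \eqref{eq:dualsurjection} is a map of right modules and $\A^!$ is generated by binary operations. By Proposition \ref{prop:resolution}, the map $E\otimes K_2(\A)\to E\otimes K_1(\A)$ is injective. Hence
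\[
e(t)\,a(t)^2/2\leqslant e(t)\,a(t)
\]
for all positive $t$ in the interval of convergence, that is, $a(t)\leqslant2$. This is false both for $a(t)=\exp(t)-1$ and for $a(t)=-\log(1-t)$.
\end{proof}

\subsection{The one-generator test}
We give the algebra $B_1:=xk[x]$ its usual grading.

\begin{defi}[The series $\chi$]
Let $F$ be an $\frS$-module with $F(0)=0$ and of finite dimension in each arity. We set
\[
\chi(F):=\sum_{n\geqslant1}(-1)^{n-1}\,\mathrm{Hilb}\Big(\big(F(n)^*\otimes\sgn_n\big)\otimes_{\frS_n}B_1^{\otimes n}\Big)\ \in\ \mathbb{Z}[[t]],
\]
where $\mathrm{Hilb}$ denotes the Hilbert series of a graded vector space.
\end{defi}

\begin{prop}\label{prop:test}
If $\A=\As$ and $\calP_r$ is Koszul in genus zero, then $\chi(N_+)$ and $\chi(N_-)$ are polynomials.
\end{prop}

\begin{proof}
Take $V=kx$, so that $\A(V)=B_1$. The algebra $U(V)$ is the polynomial ring on the left and right multiplications by $x$. So $E(V)$ is a polynomial ring in four variables. By \eqref{eq:surjection}, the graded module $M(V)$ is finitely generated. By Hilbert's syzygy theorem, $\mathrm{Tor}^{E(V)}(k,M(V))$ has finite total dimension.

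By Proposition \ref{prop:resolution}, this space is the homology of a complex with terms $K_n(B_1)$. The differential preserves the grading and commutes with $\tau$, and the complex has finite dimension in each degree. So the graded Euler characteristic of each eigenspace of $\tau$ is a polynomial. These two Euler characteristics are $\chi(N_+)$ and $\chi(N_-)$.
\end{proof}

The series $\chi$ is additive in $F$. We will need it for four kinds of $\frS$-modules. We denote by $\Cyc(n)$ the permutation representation on the cyclic orders of $n$ letters, and we set $\eta(t):=\prod_{i\geqslant1}(1-t^i)$.

\begin{lem}\label{lem:series}
\begin{enumerate}
\item If $F$ is non-zero and concentrated in arity $n$, then $\chi(F)$ is a rational function with a pole of order exactly $n$ at $t=1$.
\item For the $\frS$-modules $\triv$, $\std$ and $\Cyc$, taken in all positive arities, we have
\[
\chi(\triv)=1-\eta(t),\qquad\chi(\std)=\frac{\eta(t)}{1-t}-1,\qquad\chi(\Cyc)=\frac{t}{1-t}.
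\]
\item The series $\eta(t)$ is not rational.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The graded trace of a permutation on $B_1^{\otimes n}$ is the product, over its cycles, of the series $t^\ell/(1-t^\ell)$, where $\ell$ is the length of the cycle. In the character formula for the coinvariants, only the identity contributes a pole of order $n$.

(2) The first series is $\sum_{n\geqslant1}(-1)^{n-1}\mathrm{Hilb}(\Lambda^nB_1)=1-\eta(t)$. The representation $k^n=\triv_n\oplus\std_n$ gives the space $B_1\otimes\Lambda^{n-1}B_1$. Hence $\chi(\triv)+\chi(\std)=t\,\eta(t)/(1-t)$, which is the second formula. Let $c_d$ be the number of generators of a cyclic group of order $d$. Averaging over the cyclic groups gives
\[
\chi(\Cyc)=\sum_{d\geqslant1}\frac{c_d}{d}\log\Big(1+\frac{t^d}{1-t^d}\Big)=\sum_{d,j\geqslant1}\frac{c_d\,t^{dj}}{dj}=\frac{t}{1-t}.
\]

(3) By Euler's pentagonal number theorem, $\eta(t)$ is not a polynomial and its coefficients have arbitrarily long runs of zeros. So they satisfy no linear recurrence.
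\end{proof}

\section{T-spaces}\label{sect:Tspaces}

In this section and the next one, $B$ is the free associative algebra, without unit, on countably many letters. Variables in formulas stand for arbitrary elements of $B$, unless we say that they are letters.

\begin{defi}[T-space]
A \emph{T-space} is a subspace $J$ of $B$ which is stable under all algebra endomorphisms of $B$.
\end{defi}

Since $k$ has characteristic zero, a T-space is stable under linearization, and it is determined by its multilinear parts $J(n)\subset\As(n)$. It is also stable under derivations, so that $[B,J]\subset J$. We regard T-spaces and their quotients as $\frS$-modules; for instance, $B/[B,B]=\Cyc$.

\subsection{Cubic polynomials}
The first lemma is a variant of the Nagata--Higman theorem.

\begin{lem}\label{lem:cube}
If a T-space $J$ contains $x^3$, then $J(n)=\As(n)$ for all large $n$.
\end{lem}

\begin{proof}
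The linearization $h(x,y):=x^2y+xyx+yx^2$ lies in $J$. So do $h(x,x^2)=3x^4$ and $h(x,xy)=x\,h(x,y)$. The linearization of $x^4$ is $x\,h(x,y)+yx^3$, so $yx^3$ lies in $J$. Then $ux^3v=vux^3+[ux^3,v]$ lies in $J$, where $u$ or $v$ may be absent. Thus $J$ contains the ideal generated by all cubes. By the Nagata--Higman theorem (see \cite{DF04}), an algebra over $k$ which satisfies $x^3=0$ is nilpotent.
\end{proof}

Let $G$ be the span of the elements $x[x,y]=[x,xy]$. It is a T-space contained in $[B,B]$.

\begin{lem}\label{lem:commutators}
For $n\geqslant5$, the representation $([B,B]/G)(n)$ is a quotient of $\std_n$.
\end{lem}

\begin{proof}
We denote by $\{a,b,c\}$ the class of $[a,bc]$ modulo $G$. By linearization, it is antisymmetric in $a$ and $b$. Since $\{a,bx,c\}=\{a,b,xc\}$, we also have $\{ax,b,c\}=\{a,b,xc\}$. Reducing $\{ax,by,c\}$ in the two possible orders, we get
\begin{equation}\label{eq:prefix}
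\{a,b,xyc\}=\{a,b,yxc\}.
\end{equation}
In the identity $[a,bu]+[b,ua]+[u,ab]=0$, we put $u=cd$ and obtain
\begin{equation}\label{eq:triangle}
\{a,b,cd\}+\{b,c,da\}+\{c,a,db\}=0.
\end{equation}
Set $\theta(a,b,c,d):=\{a,b,[c,d]\}$. By \eqref{eq:triangle},
\[
\theta(a,b,c,d)=-\{a,b,dc\}-\{b,c,da\}-\{c,a,db\}.
\]
So $\theta$ is invariant under the cyclic permutations of $(a,b,c)$. It is antisymmetric in $(a,b)$ and in $(c,d)$, hence alternating in its four variables.

Next, set
\[
\Theta(a,b,c,d;x):=\{a,b,x[c,d]\}=\theta(a,bx,c,d).
\]
It is antisymmetric in $(a,b)$ and alternating in $(a,c,d)$, hence alternating in $(a,b,c,d)$. By \eqref{eq:prefix} and the Leibniz rule, $\theta(a,b,c,dx)=\Theta(a,b,c,x;d)$. On the other hand,
\[
\theta(a,b,c,dx)=-\theta(a,dx,c,b)=-\Theta(a,d,c,b;x)=\Theta(a,b,c,d;x).
\]
So $\Theta$ is symmetric in its fourth and fifth variables, and antisymmetric in its third and fourth ones. This forces $\Theta=0$.

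Let $n\geqslant5$. Since $[ab,v]=[a,bv]+[b,va]$, the space $([B,B]/G)(n)$ is spanned by the elements $\{x_i,x_j,w\}$, where $x_i$ and $x_j$ are letters and $w$ is a word in the $n-2$ remaining letters. By \eqref{eq:prefix}, we may permute all the letters of $w$ except the last one. Since $\Theta=0$ and $w$ has length at least three, we may also exchange its last two letters. So this element does not depend on $w$; we call it $y_{ij}$. We have $y_{ij}=-y_{ji}$, and \eqref{eq:triangle} gives $y_{ij}+y_{jl}+y_{li}=0$. These relations define $\std_n$.
\end{proof}

\begin{lem}\label{lem:traces}
Let $I$ be the two-sided ideal generated by $G$. Then $x[u,z]y$ lies in $I+[B,B]$.
\end{lem}

\begin{proof}
We compute modulo $I$. The expression $x[u,z]$ is alternating in its three variables. Therefore
\[
x[u,z]z=x[uz,z]\equiv-uz[x,z]=u\cdot z[z,x]\equiv0.
\]
So $x[u,z]y$ is also antisymmetric in $(z,y)$, and it is alternating in its four variables. It is thus congruent to a multiple of the standard polynomial $\sum_\sigma\sgn(\sigma)\,v_{\sigma(1)}v_{\sigma(2)}v_{\sigma(3)}v_{\sigma(4)}$ in these variables. This polynomial lies in $[B,B]$, because a cycle of length four is odd.
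\end{proof}

\subsection{Quotients which fail the test}

\begin{prop}\label{prop:fail}
Let $J$ be a T-space with $J(1)=J(2)=0$. Suppose that one of the following conditions holds.
\begin{enumerate}
\item[(a)] $J$ contains $x^3$.
\item[(b)] $J$ contains $x[x,y]$ or $[y,x]x$, and moreover either $J\subset[B,B]$ or $J+[B,B]$ contains $x[u,z]y$.
\end{enumerate}
Then $\chi(B/J)$ is not a polynomial.
\end{prop}

\begin{proof}
In case (a), the $\frS$-module $B/J$ has a largest non-zero arity, by Lemma \ref{lem:cube}. Then $\chi(B/J)$ has a pole at $t=1$, by Lemma \ref{lem:series}(1).

In case (b), after reversing all words if necessary, we may suppose that $G\subset J$. As an $\frS$-module, $B/J$ is the direct sum of
\[
C:=[B,B]/(J\cap[B,B])\qquad\mbox{and}\qquad Z:=B/(J+[B,B]).
\]
Every word of length $n+1$ is obtained by substitution from a word of length $n$. For $n\geqslant2$, the same is true of commutators of two words. So, if $C$ or $Z$ vanishes in some arity $n\geqslant2$, it vanishes in all larger arities.

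By Lemma \ref{lem:commutators} and the irreducibility of $\std_n$, it follows that $C$ agrees in all large arities with $0$ or with $\std$. If $J\subset[B,B]$, then $Z=\Cyc$. Otherwise, adjacent letters commute in $Z(n)$ for $n\geqslant4$, so $Z$ agrees in all large arities with $0$ or with $\triv$.

Suppose first that $C$ is eventually $\std$, or that $Z$ is eventually $\triv$. By Lemma \ref{lem:series}, $\chi(B/J)$ is the sum of a rational function and of $f(t)\eta(t)$, where $f(t)$ is one of $-1$, $1/(1-t)$ and $t/(1-t)$. So it is not rational.

In the remaining cases, $B/J$ is isomorphic to $F$ or to $F\oplus\Cyc$, where $F$ vanishes in large arities and contains $C$. Since $C(2)\neq0$, the series $\chi(F)$ has a pole of order at least two at $t=1$. The pole of $\chi(\Cyc)$ is simple, so $\chi(B/J)$ has a pole.
\end{proof}

\section{The dual module of an associative rule}\label{sect:dual}

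In this section, $\A=\As$, so that $\A^!=\As$. The operad $\calC$ is any of the three operads.

\subsection{A presentation of $N$}
We denote by $L_i(y)$ and $R_i(y)$ the left and right multiplications by $y$ on the output $i$. The algebra $E$ is generated by the elements $X(y)$, which are linear in $y\in B$, for $X$ in $\{R_1,R_2,L_1,L_2\}$. Its relations are
\begin{equation}\label{eq:E}
R_i(yz)=R_i(z)R_i(y),\qquad L_i(yz)=L_i(y)L_i(z),\qquad[X(y),Y(z)]=0\quad(X\neq Y).
\end{equation}
We write $X\mapsto\bar X$ for the exchange of the indices $1$ and $2$.

An element $w\otimes x$ of $W^\vee\otimes B$ stands for the coproduct $w$ applied to $x$. The relations \eqref{eq:dualrule} say that $X(y)$ acts on these elements as an operator $\phi_X(y)$ of the form
\[
\phi_X(y)(w\otimes x)=
\begin{cases}
p_Xw\otimes xy+q_Xw\otimes yx&\mbox{if }X=R_1,R_2,\\
p_Xw\otimes yx+q_Xw\otimes xy&\mbox{if }X=L_1,L_2,
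\end{cases}
\]
where $p_X$ and $q_X$ are endomorphisms of $W^\vee$. We will not need their expression in terms of $r$. We only use the equivariance
\[
p_{\bar X}=\tau p_X\tau,\qquad q_{\bar X}=\tau q_X\tau.
\]
We set $s_X:=p_X+q_X$.

\begin{defi}[Defect]
Take one of the relations \eqref{eq:E}, replace each $X$ by $\phi_X$, and apply the difference of the two sides to an element $w\otimes x$. The resulting element of $W^\vee\otimes B$ is called a \emph{defect}.
\end{defi}

\begin{exmp}
For $X=R_i$, and with the index $X$ omitted, the first relation gives the defect
\begin{equation}\label{eq:defect}
(p^2-p)w\otimes xyz+qpw\otimes zxy+pqw\otimes yxz+q^2w\otimes zyx-qw\otimes yzx.
\end{equation}
For $X=L_i$, we get the same formula with all words reversed.
\end{exmp}

\begin{lem}\label{lem:kernel}
The kernel $J$ of $W^\vee\otimes B\to N$ is spanned by the defects and their images under products of the operators $\phi_X(y)$.
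\end{lem}

\begin{proof}
Coassociativity plays no role in graphs with one coproduct. So $N$ is the $E$-module generated by $W^\vee\otimes B$, with the relations $X(y)m=\phi_X(y)m$ for $m$ in $W^\vee\otimes B$. Hence $J$ contains the span $J'$ described in the statement. Conversely, the operators $\phi_X(y)$ satisfy \eqref{eq:E} on $(W^\vee\otimes B)/J'$. They make it an $E$-module in which the relations of $N$ hold, so $J\subset J'$.
\end{proof}

Each eigenspace of $\tau$ on $W^\vee$ has dimension at most one. We choose a basis $(e_\varepsilon)$ of $W^\vee$, indexed by the eigenvalues which occur, and we denote by $(e_\varepsilon^*)$ the dual basis. Since $J$ is stable under $\tau$, we have
\[
J=\bigoplus_\varepsilon e_\varepsilon\otimes J_\varepsilon,\qquad N_\varepsilon\cong B/J_\varepsilon,
\]
where each $J_\varepsilon$ is a T-space which vanishes in arities one and two. In particular, if $J$ contains $w\otimes f$ with $w\neq0$, then some $J_\varepsilon$ contains $f$.

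\subsection{The consequences of a non-zero defect}

\begin{prop}\label{prop:defect}
If $J\neq0$, then some $J_\varepsilon$ satisfies condition \textup{(a)} or condition \textup{(b)} of Proposition \ref{prop:fail}.
\end{prop}

\begin{proof}
We suppose that no $J_\varepsilon$ contains $x^3$, and we establish (b).

\emph{Step 1: the operators $s_X$.} For $x=y=z$, the defects are $(s_X^2-s_X)w\otimes x^3$ and $[s_X,s_Y]w\otimes x^3$. So the $s_X$ are commuting idempotents. We claim that
\begin{equation}\label{eq:diagonal}
e_\varepsilon^*\circ s_X\neq0\quad\Longrightarrow\quad e_\varepsilon^*(s_Xe_\varepsilon)\neq0.
\end{equation}
This is clear if the matrix of $s_X$ is diagonal. Otherwise, $W^\vee$ has dimension two and $s_X$ has trace one. The matrix of $s_{\bar X}=\tau s_X\tau$ is obtained by changing the signs of the off-diagonal entries. These two matrices commute only if the diagonal entries of $s_X$ are equal. Both are then equal to $1/2$, which proves \eqref{eq:diagonal}.

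\emph{Step 2: some $J_\varepsilon$ contains $x[x,y]$ or $[y,x]x$.} Suppose first that $q_X\neq0$ for some $X=R_i$. Since $s^2=s$, we have $p^2-p+pq=p(s-1)=q(1-s)$, and $qp+q^2=qs$. So, for $y=x$, the defect \eqref{eq:defect} becomes
\[
q(1-s)w\otimes x[x,z]+qsw\otimes[z,x]x.
\]
We can choose $w$ in the kernel or in the image of $s$ such that $qw\neq0$. Exactly one of the two terms remains, and the assertion follows. The case $X=L_i$ is the same, with words reversed.

Suppose now that all the $q_X$ vanish. Then the $p_X=s_X$ are commuting idempotents. Up to sign, the only defects which can be non-zero are
\[
p_{R_1}p_{R_2}w\otimes x[y,z]\qquad\mbox{and}\qquad p_{L_1}p_{L_2}w\otimes[y,z]x.
\]
One of them is non-zero, by Lemma \ref{lem:kernel}, and the assertion follows again. We fix such an $\varepsilon$.

\emph{Step 3: the image of $J_\varepsilon$ in $\Cyc$.} Let $\tr:B\to B/[B,B]$ be the projection and set $\pi:=e_\varepsilon^*\otimes\tr$, so that $\pi(J)=\tr(J_\varepsilon)$. We have
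\begin{equation}\label{eq:trace}
\pi\big(\phi_X(y)(w\otimes x)\big)=e_\varepsilon^*(s_Xw)\,\tr(xy).
\end{equation}

Suppose that $e_\varepsilon^*\circ s_X\neq0$ for some $X$. We apply \eqref{eq:trace} to $e_\varepsilon\otimes f$, with $f$ in $J_\varepsilon$. By \eqref{eq:diagonal}, $\tr(fy)$ lies in $\tr(J_\varepsilon)$ for every $y$. So $J_\varepsilon+[B,B]$ contains the two-sided ideal generated by $J_\varepsilon$. By Step 2 and Lemma \ref{lem:traces}, or its version with words reversed, it contains $x[u,z]y$.

Suppose instead that $e_\varepsilon^*\circ s_X=0$ for all $X$. By Lemma \ref{lem:kernel} and \eqref{eq:trace}, the space $\tr(J_\varepsilon)$ is spanned by the images of the defects. So it is generated under substitution by $\tr(J_\varepsilon(3))$, which is a subrepresentation of $\Cyc(3)=\triv_3\oplus\sgn_3$. This subrepresentation does not contain $\triv_3$, because $J_\varepsilon$ does not contain $x^3$. If it is zero, then $J_\varepsilon\subset[B,B]$. Otherwise, it contains $\tr(x[y,z])$, and $\tr(J_\varepsilon)$ contains $\tr(yx[u,z])=\tr(x[u,z]y)$.

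In every case, condition (b) holds.
\end{proof}

\begin{thm}\label{thm:as}
If $\A=\As$ and $\calP_r$ is Koszul in genus zero, then $r$ is confluent for the product.
\end{thm}

\begin{proof}
By Proposition \ref{prop:test}, each $\chi(B/J_\varepsilon)$ is a polynomial. Propositions \ref{prop:fail} and \ref{prop:defect} then give $J=0$. We conclude by Lemma \ref{lem:full}.
\end{proof}

\section{The classification}\label{sect:classification}

\subsection{The confluence equations}
We return to $\calP_r$ itself, and we write $w(x)$ for the coproduct $w\in W$ applied to $x$. In this section, $x$, $y$ and $z$ are distinct letters. If $r$ is confluent for the product, we can compare coefficients in $M(3)$, using the bijection \eqref{eq:surjection}.

For $\A=\As$, every rule can be written in a unique way as
\[
w(xy)=\sum_X\Big(X(y)\,(\rho_Xw)(x)+X(x)\,(\lambda_Xw)(y)\Big),
\]
where $X$ runs over $\{R_1,R_2,L_1,L_2\}$ and the endomorphisms $\rho_X$ and $\lambda_X$ of $W$ satisfy $\rho_{\bar X}=\tau\rho_X\tau$ and $\lambda_{\bar X}=\tau\lambda_X\tau$.

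\begin{lem}\label{lem:equations}
Suppose that $\A=\As$ and that $r$ is confluent for the product. Then
\[
\rho_{L_i}=\lambda_{R_i}=0,\qquad\rho_{R_i}^2=\rho_{R_i},\qquad\lambda_{L_i}^2=\lambda_{L_i},\qquad\rho_{R_1}\rho_{R_2}=\lambda_{L_1}\lambda_{L_2}=0.
\]
If moreover $\calC\neq\As$, then $r=0$.
\end{lem}

\begin{proof}
We expand both sides of $w((xy)z)=w(x(yz))$ and keep the terms in which the coproduct is applied to $x$. This gives
\[
\sum_{X,Y}X(z)Y(y)\,(\rho_Y\rho_Xw)(x)=\sum_XX(yz)\,(\rho_Xw)(x).
\]
The sixteen elements $X(z)Y(y)$ and the four elements $X(y)X(z)$ of $E$ are linearly independent. With \eqref{eq:E}, this gives the equations for the $\rho_X$. The terms in which the coproduct is applied to $z$ give those for the $\lambda_X$.

If $W$ has dimension one, then $\rho_{R_1}$ and $\rho_{R_2}$ are equal scalars with product zero, so they vanish. The same holds for $\lambda_{L_1}$ and $\lambda_{L_2}$.
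\end{proof}

\begin{lem}\label{lem:asas}
A confluent rule for $(\As,\As)$ is one of $0$, $T_1$, $T_2$, $T_3$, $T_4$, $T_1+T_3$ and $T_2+T_4$.
\end{lem}

\begin{proof}
We write $\Delta(xy)$ in the basis of $\Y$ given by its sixteen graphs. The equations $\rho_{L_i}=\lambda_{R_i}=0$ say that, in each graph which occurs, the left factor of the product comes from the first input. The same equations for $r\op$ say that the left output of the coproduct leads to the first output. Exactly four graphs have both properties, namely $T_1,\ldots,T_4$. So $r$ has the form \eqref{eq:four}.

Lemma \ref{lem:equations} now gives $a_i^2=a_i$ and $a_1a_2=a_3a_4=0$. By Remark \ref{rem:reverse}, its application to $r\op$ gives $a_3a_2=a_1a_4=0$. The solutions are the rules in the statement.
\end{proof}

\begin{lem}\label{lem:comlie}
Let $\A$ and $\calC$ be in $\{\Com,\Lie\}$. A non-zero confluent rule for $(\A,\calC)$ is the rule of Lie bialgebras.
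\end{lem}

\begin{proof}
Let $X_i(y)$ be the multiplication by $y$, or the bracket $[y,-]$, on the output $i$. Set $D(y):=X_1(y)+X_2(y)$.

If $\A=\Com$, equivariance forces the rule to be
\[
\Delta(xy)=c\,\big(D(y)\Delta(x)+D(x)\Delta(y)\big)
\]
for a scalar $c$. The coefficient of $X_1(z)X_2(y)\Delta(x)$ is $c^2$ in $\Delta((xy)z)$ and zero in $\Delta(x(yz))$. So $r=0$. By reversal, the same holds if $\calC=\Com$.

If $\A=\calC=\Lie$, the rule is
\[
\Delta([x,y])=c\,\big(D(x)\Delta(y)-D(y)\Delta(x)\big).
\]
We apply $\Delta$ to the Jacobi identity. The coefficient of $\Delta(z)$ is $(c-c^2)D([x,y])$, so $c=0$ or $c=1$.
\end{proof}

\subsection{The main theorem}

\begin{thm}\label{thm:main}
Let $\A$ and $\calC$ be in $\{\As,\Com,\Lie\}$ and let $r$ be a rewriting rule for $(\A,\calC)$. The following assertions are equivalent.
\begin{enumerate}
\item The properad $\calP_r$ is Koszul.
\item The properad $\calP_r$ is Koszul in genus zero.
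\item The rule $r$ is confluent.
\item The rule $r$ is zero, or is the rule of Lie bialgebras, or is one of the rules $T_1$, $T_2$, $T_3$, $T_4$, $T_1+T_3$, $T_2+T_4$ for $(\As,\As)$.
\item The rule $r$ is distributive.
\end{enumerate}
\end{thm}

\begin{proof}
We saw in Section \ref{sect:rules} that (1) implies (2).

Suppose (2). If $\A=\calC=\As$, we apply Theorem \ref{thm:as} to $r$ and to $r\op$. If neither operad is $\As$, we apply Proposition \ref{prop:comlie} to $r$ and to $r\op$. If exactly one of them is $\As$, we may suppose by reversal that it is $\A$. Then Theorem \ref{thm:as} and Lemma \ref{lem:equations} give $r=0$, which is confluent by Proposition \ref{prop:examples}. So (3) holds in every case.

Lemmas \ref{lem:equations}, \ref{lem:asas} and \ref{lem:comlie}, together with reversal, show that (3) implies (4). Proposition \ref{prop:examples} shows that (4) implies (5), and Theorem \ref{thm:vallette} shows that (5) implies (1).
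\end{proof}

\begin{cor}[N\'ed\'elec's conjecture]
The properad defined by \eqref{eq:four} is Koszul if and only if its rule is confluent, that is, if and only if
\[
a_1,a_2,a_3,a_4\in\{0,1\}\qquad\mbox{and}\qquad(a_1+a_3)(a_2+a_4)=0.
\]
\end{cor}

\begin{rem}
The theorem concerns compatibilities given by a rewriting rule alone. It does not apply to presentations with further relations, such as those of Frobenius algebras or of involutive Lie bialgebras.
\end{rem}

\begin{thebibliography}{Kho26b}

\bibitem[Agu00]{Agu00} M. Aguiar, \emph{Infinitesimal Hopf algebras}, in: New trends in Hopf algebra theory, Contemp. Math. 267 (2000), 1--29.

\bibitem[DF04]{DF04} V. Drensky and E. Formanek, \emph{Polynomial identity rings}, Advanced Courses in Mathematics CRM Barcelona, Birkh\"auser, 2004.

\bibitem[Gan03]{Gan03} W. L. Gan, \emph{Koszul duality for dioperads}, Math. Res. Lett. 10 (2003), 109--124.

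\bibitem[GK94]{GK94} V. Ginzburg and M. Kapranov, \emph{Koszul duality for operads}, Duke Math. J. 76 (1994), 203--272.

\bibitem[JR79]{JR79} S. A. Joni and G.-C. Rota, \emph{Coalgebras and bialgebras in combinatorics}, Stud. Appl. Math. 61 (1979), 93--139.

\bibitem[Kho26a]{Kho26a} A. Khoroshkin, \emph{The properad of quadratic Poisson structures is Koszul}, arXiv:2601.13921.

\bibitem[Kho26b]{Kho26b} A. Khoroshkin, \emph{Input/output coloring and Gr\"obner basis for dioperads}, arXiv:2602.20069.

\bibitem[Ler20]{Ler20} J. Leray, \emph{Protoperads II: Koszul duality}, J. \'Ec. polytech. Math. 7 (2020), 897--941.

\bibitem[LV12]{LV12} J.-L. Loday and B. Vallette, \emph{Algebraic operads}, Grundlehren Math. Wiss. 346, Springer, 2012.

\bibitem[Mar96]{Mar96} M. Markl, \emph{Distributive laws and Koszulness}, Ann. Inst. Fourier 46 (1996), 307--323.

\bibitem[MV09]{MV09} M. Markl and A. A. Voronov, \emph{PROPped-up graph cohomology}, in: Algebra, arithmetic, and geometry, Vol. II, Progr. Math. 270 (2009), 249--281.

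\bibitem[Ned]{Ned} S. N\'ed\'elec, \emph{Non-Koszulness in a family of properads}, preprint.

\bibitem[Val07]{Val07} B. Vallette, \emph{A Koszul duality for props}, Trans. Amer. Math. Soc. 359 (2007), 4865--4943.

\end{thebibliography}

\end{document}
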